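\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{mainthm}{Main theorem}[section]
\newtheorem{prop}[mainthm]{Proposition}
\newtheorem{lem}[mainthm]{Lemma}
\newtheorem{obs}[mainthm]{Observation}
\newtheorem{clm}[mainthm]{Claim}
\newtheorem{theorem}[mainthm]{Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SSS}{\mathbb{S}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\CBB}{CBB}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title{Five-point comparisons in arbitrary curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every real $\kappa$, we determine which five-point metric spaces embed isometrically into Alexandrov spaces with curvature at least $\kappa$, and which embed into $\CAT(\kappa)$ spaces.
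\end{abstract}

\section{Introduction}

\paragraph{Two comparisons.}
Gromov asked for a description of the finite subsets of spaces with a given curvature bound $\kappa$; see \cite[1.19$_+$]{gromov-1999} and \cite[\S\,15]{gromov-2001}.
We solve this problem for five points, for both kinds of bounds and every~$\kappa$.

Denote by $\MM^m_\kappa$ the $m$-dimensional model space of curvature $\kappa$.
Its diameter $\varpi=\varpi_\kappa$ is $\pi/\sqrt\kappa$ if $\kappa>0$ and is infinite otherwise.
Let $\sn$ and $\cs$ be the solutions of $f''+\kappa\cdot f=0$ with the initial data of sine and cosine.

A $\CBB(\kappa)$ space is a complete length space with curvature at least $\kappa$ in the sense of Alexandrov.
As usual, for $\kappa>0$ we exclude the one-dimensional spaces of diameter greater than $\varpi$, so every triple of points has perimeter at most $2\cdot\varpi$.
All $\CAT(\kappa)$ spaces are complete and geodesic, with no restriction on the diameter.

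For points $p,x,y$ of a metric space $X$, set
\[\rho^p(x,y)=\tfrac1\kappa\cdot\bigl(\cs|x-y|-\cs|p-x|\cdot\cs|p-y|\bigr);\]
for $\kappa=0$, take the limit value $\tfrac12\cdot(|p-x|^2+|p-y|^2-|x-y|^2)$.
If the model angle $\theta$ at $p$ is defined, then $\rho^p(x,y)=\sn|p-x|\cdot\sn|p-y|\cdot\cos\theta$.

A finite metric space $X$ meets the \emph{lower $\kappa$-comparison} if all its triples have perimeter at most $2\cdot\varpi$, and
\[\sum_{x,y\in X}\lambda_x\cdot\lambda_y\cdot\rho^p(x,y)\ge0\]
for every $p\in X$ and all weights $\lambda_x\ge0$.
These are the Lang--Schroeder--Sturm inequalities; they hold in every $\CBB(\kappa)$ space \cite{lang-schroeder,sturm}.

The space $X$ meets the \emph{upper $\kappa$-comparison} if the following holds for any distinct $a,b,x,y\in X$ such that the triples $abx$ and $aby$ have perimeters less than $2\cdot\varpi$.
If $\tilde a\tilde b\tilde x$ and $\tilde a\tilde b\tilde y$ are their model triangles in $\MM^2_\kappa$, then
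\begin{equation}\label{eq:upper}
|x-y|\le|\tilde x-z|+|z-\tilde y|\quad\text{for every}\quad z\in[\tilde a\tilde b].
\end{equation}
This is the (2+2)-point comparison \cite[Chapter 9]{AKP-2024}; it holds in every $\CAT(\kappa)$ space.
The pair $a,b$ will be called its \emph{base}.

\begin{mainthm}\label{thm:main}
Let $X$ be a five-point metric space, and let $\kappa\in\RR$.
\begin{enumerate}
\item $X$ embeds isometrically into a $\CBB(\kappa)$ space if and only if it meets the lower $\kappa$-comparison.
\item $X$ embeds isometrically into a $\CAT(\kappa)$ space if and only if it meets the upper $\kappa$-comparison.
In particular, it embeds if each of its four-point subsets does.
\end{enumerate}
\end{mainthm}

The four-point case goes back to Abraham Wald \cite[\S\,7]{wald}.
For five points, as far as we know, only the case $\kappa=0$ had been settled.
In that case, part (b) is a theorem of Tetsu Toyoda \cite{toyoda}.
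Nina Lebedeva and Anton Petrunin reproved it using spacelike hypersurfaces in Minkowski space \cite{LP-2021}, and they proved part (a) by classifying extremal five-point spaces \cite{LP-2024}.
The arguments in \cite{toyoda} and \cite{LP-2024} use products and rescalings, which make the squares of the embeddable metrics a convex cone \cite{ANN}.
These operations do not preserve a nonzero curvature bound.
Our proof needs neither products nor a classification, and it includes the case $\kappa=0$.

The plan comes from the treatment of four-point arrays by Lebedeva, Petrunin, and Vladimir Zolotov \cite[\S\,4]{LPZ}.
They encode the metric by a quadratic form, deform the form until some comparison inequalities become equalities, and read off the target space from the vectors on which the form vanishes.
We deform the form by changing the curvature while keeping the metric; the idea of varying the curvature is Wald's.
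When the deformation stops, four of the five points lie in a model space.

\paragraph{Auxiliary results.}
It then remains to place the last point.
This is done by the following two statements; the first one holds for any number of points.

\begin{prop}\label{prop:doubling}
Suppose that a finite metric space $X$ meets the lower $\kappa$-comparison, and that $X$ with one point removed embeds isometrically into $\MM^m_\kappa$, where $m\ge1$.
Then $X$ embeds isometrically into $\MM^{m+1}_\kappa$ or into the doubling of a convex polyhedron in $\MM^{m+1}_\kappa$.
\end{prop}

Doublings of convex sets serve as target spaces already in \cite{LP-2024}.
Our proof, given in Section~\ref{sec:doubling}, also uses the argument behind Kirszbraun's theorem \cite{lang-schroeder,AKP-2011}.

Call a metric space \emph{nondegenerate} if the triangle inequality is strict for any three distinct points.
A \emph{convex quadrangle} in $\MM^2_\kappa$ is understood to be solid, with no three vertices on a line; for $\kappa>0$, it has to lie in an open hemisphere.

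\begin{prop}\label{prop:pyramid}
Let $X=\{x_1,x_2,x_3,x_4,q\}$ be a nondegenerate metric space in which $x_1,\ldots,x_4$ are the consecutive vertices of a convex quadrangle $Q\subset\MM^2_\kappa$.
Set $r_i=|q-x_i|$.
Suppose that for each $i$ with $r_i<\varpi$ there is a point $q_i\in\MM^2_\kappa$ such that
\begin{equation}\label{eq:lifts}
|q_i-x_i|=r_i\qquad\text{and}\qquad|q_i-x_j|\le r_j\quad\text{for all }j.
\end{equation}
Then $X$ embeds isometrically into a $\CAT(\kappa)$ space.
\end{prop}

For $\kappa>0$, the proof relies on a theorem of Ruth Charney and Michael Davis about hyperbolic polyhedra \cite{charney-davis}.
It plays the role that spacelike hypersurfaces play in \cite{LP-2021}.

Section~\ref{sec:form} introduces the quadratic form, and Section~\ref{sec:critical} deforms it.
The main theorem is proved in Section~\ref{sec:five}.
The proof of Proposition~\ref{prop:pyramid} is postponed to Section~\ref{sec:aux}.

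\section{Associated form}\label{sec:form}

From now on, all embeddings are isometric.
Let $X$ be a finite metric space of diameter at most $\varpi$, and let $\RR^X$ be the vector space with basis $X$.
For $\kappa\ne0$, the \emph{associated form} of $X$ is the symmetric bilinear form on $\RR^X$ given by
\[\rho(x,y)=\tfrac1\kappa\cdot\cs|x-y|.\]
It is the curved version of the form in \cite[\S\,2]{LPZ}.
We write $\rho(v)$ for $\rho(v,v)$.

Recall that $\MM^m_\kappa$ is the quadric $\langle v,v\rangle=\tfrac1\kappa$ in Euclidean space if $\kappa>0$, and one sheet of this quadric in Minkowski space if $\kappa<0$.
For its subsets, we have $\rho(x,y)=\langle x,y\rangle$.

Extend $\rho^p$ bilinearly to $\RR^X$; this form depends continuously on $\kappa\in\RR$.
For $\kappa\ne0$, we have $\rho^p(v)=\rho(v)-\kappa\cdot\rho(v,p)^2$; that is,
\begin{equation}\label{eq:schur}
\rho^p(v)=
\begin{cases}
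\min_t\rho(v+t\cdot p)&\text{if }\kappa>0,\\
\max_t\rho(v+t\cdot p)&\text{if }\kappa<0.
\end{cases}
\end{equation}
So, for $\kappa>0$, the inequalities of the lower comparison say that $\rho(v)\ge0$ for every vector $v$ with at most one negative coordinate.

\begin{obs}\label{obs:model}
If the form $\rho^p$ is nonnegative for some $p\in X$, then $X$ embeds into $\MM^{n-1}_\kappa$, where $n$ is the number of points in $X$.
\end{obs}

\begin{proof}
In a tangent space of $\MM^{n-1}_\kappa$, choose vectors $w_x$ with $\langle w_x,w_y\rangle=\rho^p(x,y)$.
Place each $x$ at distance $|p-x|$ from the base point in the direction of $w_x$; any direction will do if $w_x=0$.
By the cosine law, this map preserves distances.
\end{proof}

Both $\CBB(\kappa)$ and $\CAT(\kappa)$ spaces are closed under ultralimits, which gives the following.

\begin{obs}\label{obs:closed}
The metrics on a given finite set that embed into $\CBB(\kappa)$ spaces form a closed subset in the space of all metrics.
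The same holds for $\CAT(\kappa)$.
\end{obs}

\begin{lem}\label{lem:nondeg}
If a finite metric space meets the lower or the upper $\kappa$-comparison, then its metric is a limit of nondegenerate metrics that meet the same comparison.
\end{lem}

\begin{proof}
Choose a small $\varepsilon>0$, and start with the lower comparison.

If $\kappa\ne0$, define new distances by the form
\[\hat\rho(v)=(1-\kappa\cdot\varepsilon)\cdot\rho(v)+\varepsilon\cdot\sum_x v_x^2.\]
Since $\hat\rho\ge(1-\kappa\cdot\varepsilon)\cdot\rho$, formula \eqref{eq:schur} gives $\hat\rho^p\ge(1-\kappa\cdot\varepsilon)\cdot\rho^p$, so the inequalities survive.
Any triple of $X$ can be placed in $\MM^2_\kappa$.
Its new distances are realized in $\MM^5_\kappa$ by the vectors $\sqrt{1-\kappa\cdot\varepsilon}\cdot x+\sqrt\varepsilon\cdot e_x$, where the $e_x$ are additional orthonormal vectors.
These three vectors are linearly independent.
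Hence the new triple is nondegenerate, and its perimeter is less than $2\cdot\varpi$.

If $\kappa=0$, add $\varepsilon$ to the square of each nonzero distance.
The new metric is nondegenerate, and each form $\rho^p$ increases.

For the upper comparison, add $2\cdot\varepsilon$ to each nonzero distance; the new metric is nondegenerate.
Suppose that the new perimeters of $abx$ and $aby$ are less than $2\cdot\varpi$.
Glue the two old solid model triangles along $[\tilde a\tilde b]$, and attach a segment of length $\varepsilon$ at each of the four vertices.
By Reshetnyak's gluing theorem \cite[II.11.1]{BH}, we get a $\CAT(\kappa)$ space.
The free ends of the segments realize five of the new distances, and the ends corresponding to $x$ and $y$ are at distance at least $|x-y|+2\cdot\varepsilon$.
Therefore, \eqref{eq:upper} for these four ends implies \eqref{eq:upper} for the new metric.
\end{proof}

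Note that in a nondegenerate triple of perimeter at most $2\cdot\varpi$, every distance is less than $\varpi$.

\section{Critical curvature}\label{sec:critical}

In this section, $X$ is a nondegenerate five-point metric space.

\begin{lem}\label{lem:critical-lower}
If $X$ meets the lower $\kappa_0$-comparison, then there is $\kappa\ge\kappa_0$ such that $X$ meets the lower $\kappa$-comparison and some four of its points embed into $\MM^3_\kappa$.
\end{lem}

\begin{proof}
The curvatures for which $X$ meets the lower comparison form a closed set.
It is bounded above because of the condition on perimeters.
Let $\kappa$ be its maximum.

Suppose that a triple $a,b,c$ has perimeter $2\cdot\varpi$; in particular, $\kappa>0$.
Its model divides a great circle into three arcs shorter than $\varpi$.
Hence there is a combination $z$ of $a,b,c$ with positive coefficients such that
\[\rho(z,a)=\rho(z,b)=\rho(z,c)=0.\]
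Let $x$ be a fourth point.
For every real $t$, the vector $z+t\cdot x$ has at most one negative coordinate, so $\rho(z+t\cdot x)\ge0$.
It follows that $\rho(z,x)=0$.
Now let $v$ be any combination of $a,b,c,x$.
For large $s$, the vector $v+s\cdot z$ has at most one negative coordinate; therefore $\rho(v)=\rho(v+s\cdot z)\ge0$.
By \eqref{eq:schur} and \ref{obs:model}, these four points embed into $\MM^3_\kappa$.

Now suppose that all perimeters are less than $2\cdot\varpi$.
Then $\rho^p(v)=0$ for some $p$ and some nonzero vector $v$ with nonnegative coordinates supported in $X\setminus\{p\}$.
Indeed, otherwise the comparison would hold for slightly larger curvature, by compactness.
All model angles lie in $(0,\pi)$, so the support $S$ of $v$ has at least three points.
The restriction of $\rho^p$ to $\RR^S$ has a local minimum at $v$; hence this restriction is a nonnegative form.
It remains to apply \ref{obs:model} to $p$ and three points of $S$.
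\end{proof}

\begin{lem}\label{lem:critical-upper}
Suppose that $X$ meets the upper $\kappa_0$-comparison and does not embed into a metric tree.
Then there is $\kappa\le\kappa_0$ such that $X$ meets the upper $\kappa$-comparison and some four of its points embed into $\MM^2_\kappa$ as the vertices of a convex quadrangle.
\end{lem}

\begin{proof}
Failure of the upper comparison is an open condition on the curvature, so the curvatures for which it holds form a closed set.
As the curvature tends to $-\infty$, model triangles converge to tripods, and \eqref{eq:upper} turns into
\[|x-y|+|a-b|\le\max\{\,|x-a|+|y-b|,\ |x-b|+|y-a|\,\}.\]
These inequalities characterize subsets of trees.
Therefore our closed set is bounded below; let $\kappa$ be its minimum.

Some quadruple $a,b,x,y$ violates \eqref{eq:upper} for a sequence of curvatures increasing to $\kappa$.
Passing to the limit, we get model triangles in $\MM^2_\kappa$ with perimeters at most $2\cdot\varpi$, and a point $z\in[\tilde a\tilde b]$ such that
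\begin{equation}\label{eq:tight}
|\tilde x-z|+|z-\tilde y|\le|x-y|<\min\{\,|x-a|+|a-y|,\ |x-b|+|b-y|\,\}.
\end{equation}
If the perimeter of $abx$ were $2\cdot\varpi$, then a shortest path from $\tilde x$ to $z$ would pass through $\tilde a$ or $\tilde b$, which contradicts \eqref{eq:tight}.
The same goes for $aby$.
Hence neither $\tilde x$ nor $\tilde y$ lies on the line $\tilde a\tilde b$, and the upper $\kappa$-comparison applies.
It shows that the function
\[h(u)=|\tilde x-u|+|u-\tilde y|\]
on $[\tilde a\tilde b]$ has minimal value $|x-y|$.
By \eqref{eq:tight}, this value is attained at $z$ and is not attained at the ends.

Draw the two triangles on opposite sides of $[\tilde a\tilde b]$.
By the first variation formula, $[\tilde xz]$ and $[z\tilde y]$ form a local geodesic; its length is $|x-y|$.
Let us show that this length is less than $\varpi$; here we may assume that $\kappa=1$.
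If the length is $\pi$, then $\tilde x$ and $\tilde y$ are antipodal and $h$ is constant, which is impossible.
If it exceeds $\pi$, then
\[h''(z)=(\sin\phi)^2\cdot\bigl(\cot|\tilde x-z|+\cot|z-\tilde y|\bigr)<0,\]
where $\phi$ is the angle of crossing; this is impossible as well.

Thus $|\tilde x-\tilde y|=|x-y|$, and the segments $[\tilde a\tilde b]$ and $[\tilde x\tilde y]$ cross transversally at an interior point of both.
If $\kappa>0$, then the crossing gives a linear relation between the four vectors with two positive and two negative coefficients.
Up to a factor, it is the only relation; therefore the four points lie in an open hemisphere.
\end{proof}

\section{Doubling}\label{sec:doubling}

We will use the following form of the minimax theorem.
\textit{Let $h_1,\ldots,h_n$ be continuous convex functions on a closed convex set $B\subset\RR^N$, and suppose that $\max_ih_i$ has compact sublevel sets.
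If each convex combination of the $h_i$ is nonpositive somewhere in $B$, then all the $h_i$ are nonpositive at one point of $B$.}

\begin{proof}[Proof of \ref{prop:doubling}]
Let $X=F\cup\{q\}$, where $F\subset\MM^m_\kappa\subset\MM^{m+1}_\kappa$, and set $r_y=|q-y|$.
After rescaling, we can assume that $\kappa\in\{-1,0,1\}$.
We are going to find points $o$ and $q_x$, $x\in F$, in $\MM^{m+1}_\kappa$ such that
\begin{equation}\label{eq:sandwich}
|q_x-x|=r_x\qquad\text{and}\qquad|o-y|\le r_y\le|q_x-y|\quad\text{for all }x,y\in F.
\end{equation}

Fix $x\in F$, and set $s=\sn r_x$.
For $y\in F$, let $w_y\in\mathrm{T}_x\MM^m_\kappa$ be the vector of length $\sn|x-y|$ that points to $y$; so $\langle w_y,w_{y'}\rangle=\rho^x(y,y')$.
Given weights $\lambda_y\ge0$, set
\[W=\sum_y\lambda_y\cdot w_y\qquad\text{and}\qquad c=\sum_y\lambda_y\cdot\rho^x(q,y).\]
The lower comparison at $x$ gives $\|W\|^2+2\cdot t\cdot c+t^2\cdot s^2\ge0$ for all $t\ge0$.
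Hence $c\ge-s\cdot\|W\|$.
By the minimax theorem, there is a vector $w$ such that
\[\|w\|\le s\qquad\text{and}\qquad\langle w,w_y\rangle\le\rho^x(q,y)\quad\text{for all }y\in F.\]
Add to $w$ a vector normal to $\MM^m_\kappa$ so that the sum has length $s$.
Let $q_x$ be the point at distance $r_x$ from $x$ in the direction of this sum (in any direction if $s=0$).
By the cosine law, $|q_x-y|\ge r_y$ for all $y\in F$.

To find $o$, we use the lower comparison at $q$.
Choose weights $\lambda_y\ge0$ with sum $1$, and consider the vector $Y=\sum\lambda_y\cdot y$ in the ambient linear space of $\MM^m_\kappa$.
\begin{itemize}
\item If $\kappa=0$, then the comparison says that $\sum\lambda_y\cdot\|Y-y\|^2\le\sum\lambda_y\cdot r_y^2$.
We get $o$ by applying the minimax theorem to the functions $w\mapsto\|w-y\|^2-r_y^2$.
\item If $\kappa=1$, then it implies that $\|Y\|\ge\sum\lambda_y\cdot\cos r_y$.
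By the minimax theorem, the unit ball in $\RR^{m+1}$ contains a vector $w$ with $\langle w,y\rangle\ge\cos r_y$ for all $y$.
Let $o$ be a point of $\SSS^{m+1}$ that projects to $w$.
\item If $\kappa=-1$, then it says that $\sqrt{-\langle Y,Y\rangle}\le\sum\lambda_y\cdot\cosh r_y$.
The left-hand side is $-\langle w,Y\rangle$ for the point $w\in\HH^m$ proportional to $Y$.
By the minimax theorem, the convex hull of $\HH^m$ contains a vector $w$ with $-\langle w,y\rangle\le\cosh r_y$ for all $y$.
Write $w=t\cdot o$, where $o\in\HH^m$ and $t\ge1$.
\end{itemize}
This proves \eqref{eq:sandwich}.

If $q_x=o$ for some $x$, then $|o-y|=r_y$ for all $y$, and $X$ embeds into $\MM^{m+1}_\kappa$.
Otherwise, consider the convex polyhedron
\[D=\{\,u\in\MM^{m+1}_\kappa : |u-o|\le|u-q_x|\ \text{for all }x\in F\,\}.\]
By \eqref{eq:sandwich}, it contains $F$.
The point $o$ lies in its interior, and the points $q_x$ lie outside.
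In the doubling of $D$, place $F$ on the first sheet and send $q$ to the copy of $o$ on the second sheet.
The distances in $F$ do not change, and the distance from $y\in F$ to $q$ becomes
\[\min\{\,|y-u|+|u-o| : u\in\partial D\,\}.\]

For any $u\in\partial D$, we have $|u-o|=|u-q_x|$ for some $x$.
Hence $|y-u|+|u-o|\ge|y-q_x|\ge r_y$.
On the other hand, a geodesic $[yq_y]$ meets $\partial D$ at some point $u$, and for this point
\[|y-u|+|u-o|\le|y-u|+|u-q_y|=r_y.\]
So the minimum is $r_y$.
\end{proof}

\section{Five-point spaces}\label{sec:five}

\begin{lem}\label{lem:lifts}
Let $X=\{x_1,x_2,x_3,x_4,q\}$ be a nondegenerate metric space in which $x_1,\ldots,x_4$ are the consecutive vertices of a convex quadrangle $Q\subset\MM^2_\kappa$, and set $r_i=|q-x_i|$.
If $X$ meets the upper $\kappa$-comparison, then for each $i$ with $r_i<\varpi$ there is a point $q_i\in\MM^2_\kappa$ that satisfies \eqref{eq:lifts}.
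\end{lem}

We first prove two claims under the assumptions of the lemma.
In both, the indices $i,j,k$ are distinct.

\begin{clm}\label{clm:cross}
Suppose that the triples $qx_ix_j$ and $qx_ix_k$ have perimeters less than $2\cdot\varpi$.
If a point $c\in\MM^2_\kappa$ satisfies
\[|c-x_i|=r_i,\qquad|c-x_j|>r_j,\qquad|c-x_k|\ge r_k,\]
then $[x_ic]$ does not meet $[x_jx_k]$.
\end{clm}

\begin{proof}
Assume that they meet at $z$; note that $z\ne x_i$.
Consider the model triangles of $qx_ix_j$ and $qx_ix_k$, and the point $\tilde z\in[\tilde x_i\tilde q]$ at distance $|x_i-z|$ from $\tilde x_i$.
The first triangle has angle at $\tilde x_i$ less than $\angle cx_ix_j$, and the second has angle at most $\angle cx_ix_k$.
Hence
\[|\tilde x_j-\tilde z|+|\tilde z-\tilde x_k|<|x_j-z|+|z-x_k|=|x_j-x_k|,\]
which contradicts the comparison with base $x_i,q$.
\end{proof}

\begin{clm}\label{clm:cover}
The solid triangle $x_ix_jx_k$ is covered by the closed discs with centers $x_i,x_j,x_k$ and radii $r_i,r_j,r_k$, respectively.
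\end{clm}

\begin{proof}
After a cyclic relabeling, the triangle is $x_1x_2x_3$.
Assume that it is not covered.
Let $C$ be the set of its points $c$ such that $|c-x_l|\ge r_l$ for $l=1,2,3$.
Since $X$ is nondegenerate, $C$ misses the sides of the triangle.

Let $c\in C$ be farthest from $x_2$; then $|c-x_2|>r_2$.
One can move $c$ so that its distances to $x_1$ and $x_2$ both increase; therefore $|c-x_3|=r_3$.
In the same way, $|c-x_1|=r_1$.
Thus $x_1x_3c$ is a model triangle of $x_1x_3q$.

All triples in $Q$ have perimeter less than $2\cdot\varpi$, and $[cx_4]$ crosses $[x_1x_3]$.
So the comparison with base $x_1,x_3$ gives $r_4\le|c-x_4|$.
In particular, all triples in $X$ have perimeter less than $2\cdot\varpi$.
The polygonal line $x_1cx_3$ separates $x_2$ from $x_4$ in $Q$.
Hence $[x_2x_4]$ meets $[x_1c]$ or $[x_3c]$, contrary to \ref{clm:cross}.
\end{proof}

\begin{proof}[Proof of \ref{lem:lifts}]
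Fix $i$ with $r_i<\varpi$.
For $j\ne i$, let $\theta_j$ be the model angle of the triple $qx_ix_j$ at $x_i$ if its perimeter is less than $2\cdot\varpi$; otherwise set $\theta_j=\pi$.
In both cases, a point $c\in\MM^2_\kappa$ at distance $r_i$ from $x_i$ satisfies
\[|c-x_j|\le r_j\quad\Longleftrightarrow\quad\angle cx_ix_j\le\theta_j.\]
The directions from $x_i$ into $Q$ form an interval of length less than $\pi$.
Each of the three inequalities above cuts out a subinterval, and it suffices to show that these subintervals intersect pairwise.

Assume that they do not; so $\theta_j+\theta_k<\angle x_jx_ix_k$ for some $j$ and $k$.
Choose a direction inside this angle that lies in neither of the two subintervals.
Let $c$ be the point at distance $r_i$ from $x_i$ in this direction; then $|c-x_j|>r_j$ and $|c-x_k|>r_k$.
By \ref{clm:cross}, the point $c$ lies in the interior of the triangle $x_ix_jx_k$.
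Moving it slightly away from $x_i$, we arrive at a contradiction with \ref{clm:cover}.
\end{proof}

The next proof uses Proposition~\ref{prop:pyramid}, which is established in Section~\ref{sec:aux}.

\begin{proof}[Proof of the main theorem]
Necessity was noted in the introduction.
By \ref{obs:closed} and \ref{lem:nondeg}, in the proof of sufficiency we can assume that $X$ is nondegenerate.

(a) Increasing $\kappa$ only strengthens the conclusion.
So, by \ref{lem:critical-lower}, we can assume that four points of $X$ embed into $\MM^3_\kappa$.
By \ref{prop:doubling}, the space $X$ embeds into $\MM^4_\kappa$ or into the doubling of a convex polyhedron in $\MM^4_\kappa$.
Such a doubling is $\CBB(\kappa)$ by the gluing theorem \cite{petrunin-1997}.

(b) Trees are $\CAT(\kappa)$ for all $\kappa$, and decreasing $\kappa$ only strengthens the conclusion.
So, by \ref{lem:critical-upper}, we can assume that four points of $X$ are the vertices of a convex quadrangle in $\MM^2_\kappa$.
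Now \ref{lem:lifts} and \ref{prop:pyramid} give the embedding.
\end{proof}

\section{Auxiliary statements}\label{sec:aux}

Here we prove Proposition~\ref{prop:pyramid} and keep its notation.

We need a few standard facts about a finite connected complex glued from convex polyhedra of curvature $\kappa$; see \cite[II.1.4 and II.5.4]{BH}.
Such a complex is $\CAT(\kappa)$ if and only if its vertex links are $\CAT(1)$ and it contains no isometric circle shorter than $2\cdot\varpi$.
For $\kappa\le0$, the last condition can be replaced by simple connectedness.
A straight segment in a cell is a local geodesic, and in a $\CAT(\kappa)$ space, a local geodesic shorter than $\varpi$ is minimizing.
Therefore, in a $\CAT(\kappa)$ complex, the distance between two points of one cell can be measured in that cell.

\paragraph{Nonpositive curvature.}
Assume that $\kappa\le0$, and regard $\MM^2_\kappa$ as a plane in $\MM^3_\kappa$.
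Let $P$ be either $Q$ or a solid triangle spanned by three of its vertices.
A point $w\in\MM^3_\kappa$ will be called an \emph{apex} for $P$ if $|w-x_i|\le r_i$ for each vertex $x_i$ of $P$; it is \emph{tight} at $x_i$ if equality holds.
A side or a diagonal of $P$ is \emph{marked} if some apex for $P$ is tight at both of its ends.

\begin{lem}\label{lem:disc}
Suppose that $P$ has no marked diagonal and no apex that is tight at three vertices.
To each marked side $[x_ix_j]$, attach the solid model triangle of $qx_ix_j$, and glue the triangles on adjacent sides along their edges with the same labels.
Then the result is a $\CAT(\kappa)$ disc in which each vertex $x_i$ of $P$ is joined to $q$ by an edge of length $r_i$.
\end{lem}

\begin{proof}
Suppose that both sides $[x_ix_j]$ and $[x_ix_k]$ at a vertex $x_i$ are marked.
For each other vertex $x_l$ of $P$, let $\theta_l\in(0,\pi)$ be the model angle of $qx_ix_l$ at $x_i$.
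Let us show that
\begin{equation}\label{eq:2pi}
\theta_j+\theta_k+\angle x_jx_ix_k\ge2\cdot\pi.
\end{equation}

In the sphere of directions of $\MM^3_\kappa$ at $x_i$, let $C_l$ be the closed cap of radius $\theta_l$ centered at the direction to $x_l$.
The apexes that are tight at $x_i$ correspond to the points of $C=\bigcap_l C_l$.
By assumption, both circles $\partial C_j$ and $\partial C_k$ meet $C$.

Assume that these circles have a common point $u$, and choose $u_0\in C\cap\partial C_j$.
By symmetry, we can take $u$ and $u_0$ on the same closed side of the plane of $P$.
Go from $u_0$ to $u$ along $\partial C_j$, staying on this side.
The distance to the center of $C_k$ changes monotonically, so we remain in $C_k$.
Either we arrive at $u$ without leaving $C$, or we hit the boundary of the third cap at a point of $C$.
In both cases we get an apex that is tight at three vertices, which is excluded.

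So the two circles are disjoint, and each lies in the cap bounded by the other.
Hence the complements of $C_j$ and $C_k$ are disjoint.
These complements are open caps with radii $\pi-\theta_j$ and $\pi-\theta_k$, and their centers are at distance $\angle x_jx_ix_k$.
This proves \eqref{eq:2pi}.

Let $n$ be the number of vertices of $P$.
If all sides were marked, then the left-hand sides of \eqref{eq:2pi} would add up to at most $n\cdot\pi+(n-2)\cdot\pi$, which is less than $2\cdot n\cdot\pi$.
So some side is unmarked.

The apexes that lie in $\MM^2_\kappa$ form a nonempty compact convex set.
Its boundary in $\MM^2_\kappa$ is connected.
This boundary is the union of $n$ closed sets, each consisting of the apexes that are tight at one given vertex; by \eqref{eq:lifts}, none of these sets is empty.
Hence the marked sides connect all vertices of $P$, and exactly one side is unmarked.
Thus the gluing produces a disc with the required edges.
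By \eqref{eq:2pi}, the total angle at each interior vertex is at least $2\cdot\pi$.
\end{proof}

\begin{proof}[Proof of \ref{prop:pyramid} for $\kappa\le0$]
Any three vertices of $Q$ include the ends of a diagonal.
So, if $Q$ has no marked diagonal, then the lemma applies to $P=Q$, and $X$ embeds into the resulting disc.

Otherwise, we can assume that some apex $w$ for $Q$ is tight at $x_1$ and $x_3$.
Denote by $T$ the solid triangle $x_1x_3w$; it is a model triangle of $x_1x_3q$.
For $j=2,4$, denote by $P_j$ the solid triangle $x_1x_3x_j$.

There is a $\CAT(\kappa)$ space $K_j$ that contains convex copies of $P_j$ and $T$ with the common side $[x_1x_3]$, such that the third vertex $q$ of $T$ is at distance $r_j$ from $x_j$.
Indeed, if some apex for $P_j$ is tight at all three vertices, then take $K_j=\MM^3_\kappa$ and put $q$ at this apex.
If not, take the disc from the lemma; note that $[x_1x_3]$ is a marked side of $P_j$.

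Glue $K_2$ to $K_4$ along $T$.
The resulting space is $\CAT(\kappa)$, and it realizes all distances of $X$ except possibly $|x_2-x_4|$.
Let $o$ be the intersection point of the diagonals of $Q$.
It remains to check that the path $x_2ox_4$ is locally minimizing at $o$.

Let $\alpha_j$ be the dihedral angle between $P_j$ and $T$ in $K_j$; if $K_j$ is a disc, then $\alpha_j=\pi$.
Since $r_j\ge|w-x_j|$, this angle is at least the dihedral angle between the original triangles $P_j$ and $T$ in $\MM^3_\kappa$.
Hence, for $y_j\in P_j$ and $c\in T$ close to $o$, the distance from $y_j$ to $c$ in $K_j$ is at least the original distance $|y_j-c|$.
A shortest path between points $y_2\in[x_2o]$ and $y_4\in[ox_4]$ close to $o$ meets $T$ at such a point $c$.
So its length is at least $|y_2-c|+|c-y_4|\ge|y_2-y_4|$.
\end{proof}

\paragraph{Positive curvature.}
Let $\Pi\subset\HH^n$ be an intersection of finitely many half-spaces that has nonempty interior; it may be noncompact.
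For each face of $\Pi$, the outer unit normals to the supporting hyperplanes through this face form a convex spherical polyhedron.
These polyhedra are the cells of a complex called the \emph{polar dual} of $\Pi$.
The following is the main theorem of Charney and Davis \cite{charney-davis}; for compact polyhedra in $\HH^3$, it is due to Craig Hodgson and Igor Rivin \cite{hodgson-rivin}.

\begin{theorem}\label{thm:CD}
Each connected component of the polar dual of $\Pi$, with its length metric, is $\CAT(1)$.
\end{theorem}

We also need the classical fact that spherical ellipsoids are convex.

\begin{obs}\label{obs:ellipse}
For $a,b\in\SSS^3$ and $\ell>\pi$, the set
$E=\{\,y\in\SSS^3:|a-y|+|y-b|\ge\ell\,\}$
is convex.
\end{obs}

\begin{proof}
If $|a-b|\ge2\cdot\pi-\ell$, then $E$ is empty or is the segment between $-a$ and $-b$.
Otherwise, consider the quadratic form
\[\Phi(y)=\langle a,y\rangle^2+\langle b,y\rangle^2-2\cdot\cos\ell\cdot\langle a,y\rangle\cdot\langle b,y\rangle-(\sin\ell)^2\cdot\|y\|^2.\]
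On the sphere, it equals $(\cos(\alpha+\beta)-\cos\ell)\cdot(\cos(\alpha-\beta)-\cos\ell)$, where $\alpha=|a-y|$ and $\beta=|y-b|$.
The second factor is positive.
On the hyperplane $\langle a+b,y\rangle=0$ we have $\alpha+\beta=\pi$, so $\Phi$ is negative definite there.
Therefore the inequalities $\Phi(y)\ge0$ and $\langle a+b,y\rangle<0$ define a convex cone, and this cone meets the sphere in $E$.
\end{proof}

\begin{proof}[Proof of \ref{prop:pyramid} for $\kappa>0$]
We can assume that $\kappa=1$; so $Q\subset\SSS^2\subset\RR^3$.
Call an index $i$ \emph{short} if $r_i<\pi$, and \emph{long} otherwise.

Choose a small $\varepsilon>0$.
For each short $i$, change $r_i$ so that $\cos r_i$ gets multiplied by $1-\varepsilon$.
The metric remains nondegenerate, and by \ref{obs:closed} it is sufficient to embed the new space.
Set $g_i=\cos r_i$ for short $i$, and $g_i=-2$ for long $i$.
Consider the polyhedron
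\[R=\{\,w\in\RR^3:\langle w,x_i\rangle\ge g_i\ \text{for all }i\,\}.\]
Since $Q$ is a convex quadrangle, $R$ has nonempty interior, and each of the four inequalities defines a facet.
By \eqref{eq:lifts}, for each short $i$, the $i$-th facet contains the point $(1-\varepsilon)\cdot q_i$; so it meets the open unit ball.
If all indices are long, then $0\in R$.

\medskip\noindent\textit{The complex.}
Equip $\RR^3\times\RR\times\RR$ with the Minkowski product
\[\langle(v,a,b),(v',a',b')\rangle=\langle v,v'\rangle+a\cdot b'+a'\cdot b,\]
and consider the unit spacelike vectors $\hat x_i=(x_i,g_i,0)$ and $\hat q=(0,\tfrac12,1)$.
We have $\langle\hat x_i,\hat x_j\rangle=\langle x_i,x_j\rangle$ and $\langle\hat x_i,\hat q\rangle=g_i$; that is, these vectors realize the associated form of $X$ on all pairs at distance less than $\pi$.

The points of $\HH^4$ are the rays spanned by the vectors $\xi=(-w,-\tfrac t2,1)$ with $t>\|w\|^2$.
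The inequalities $\langle\xi,\hat x_i\rangle\le0$ and $\langle\xi,\hat q\rangle\le0$ define the polyhedron
\[\Pi=\{\,(w,t):w\in R,\ t\ge1,\ t>\|w\|^2\,\}.\]
Let $K$ be its polar dual.
It has two kinds of cells.

First, each face of $R$ gives a face of $\Pi$ on which $t$ is unbounded.
The dual cells form a copy of the inner normal fan of $R$.
That is, they form the quadrangle $Q$, which is either one cell or is cut by a diagonal.

Second, there are the cells that contain $\hat q$; they are dual to the faces in the hyperplane $t=1$.
Given $w\in R$ with $\|w\|<1$, such a cell is spanned by $\hat q$ and all $\hat x_i$ with $\langle w,x_i\rangle=g_i$; these indices $i$ are short.
The cell is isometric to the pyramid in $\SSS^3$ with vertex $\bar w=(w,\sqrt{1-\|w\|^2})$ and with base spanned by these $x_i$.
It meets $Q$ along its base, which may be empty.
In particular, for each short $i$, there is an edge $[\hat q\hat x_i]$ of length $r_i$.

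\medskip\noindent\textit{Distances less than $\pi$.}
By \ref{thm:CD}, the complex $K$ realizes each distance of $X$ whose ends lie in one cell.
The only distance less than $\pi$ that is left is $|x_2-x_4|$ when $Q$ is cut by $[x_1x_3]$, or the other way around.

In this case, the diagonal $[x_2x_4]$ is a local geodesic, provided that the distance from $\hat x_2$ to $\hat x_4$ in the link of the edge $[\hat x_1\hat x_3]$ is at least $\pi$.
This link is a subgraph of the path $\hat x_2\hat q\hat x_4$.
If one of its two edges is missing, then the distance is infinite.
Otherwise, the distance is the sum of the dihedral angles at $[\hat x_1\hat x_3]$ in the cells $\hat q\hat x_1\hat x_2\hat x_3$ and $\hat q\hat x_1\hat x_4\hat x_3$.
Let the first cell be given by $w\in R$.
The dihedral angles at $[x_1x_3]$ in the tetrahedra $\bar wx_1x_2x_3$ and $\bar wx_1x_4x_3$ add up to $\pi$.
The second cell has the same edge lengths as $\bar wx_1x_4x_3$, except that $r_4\ge|\bar w-x_4|$.
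So its dihedral angle is not smaller, and the sum is at least $\pi$.

\medskip\noindent\textit{Remaining distances.}
Let $i$ be long.
We claim that any path in $K$ from $\hat q$ to $\hat x_i$ has length at least $r_i$.

Let $y$ be the last point of the path that lies in one of the pyramids.
After that the path stays in $Q$, so $y$ lies in the base of this pyramid; denote its vertex by $\bar w$.
The length of the path is at least $|\bar w-y|+|y-x_i|$.
At each vertex $x_j$ of the base, this expression equals $r_j+|x_j-x_i|$, which is greater than $r_i\ge\pi$.
By \ref{obs:ellipse}, it exceeds $r_i$ on the whole base, and the claim follows.

For each long $i$, attach to $K$ a segment of length $r_i$ from $\hat q$ to $\hat x_i$; we get a connected complex $K'$.
The distances less than $\pi$ do not change.
A simple path from $\hat q$ to $\hat x_i$ either lies in $K$ or starts with one new segment and then stays in $K$.
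So, by the claim and the triangle inequality in $X$, the distance from $\hat q$ to $\hat x_i$ in $K'$ is $r_i$.
Thus $X$ embeds into $K'$.

The new segments add only isolated points to the links.
A simple closed curve that contains the $i$-th new segment has length at least $2\cdot r_i\ge2\cdot\pi$.
Therefore $K'$ is $\CAT(1)$.
\end{proof}

\section{Remarks}

Both parts of the main theorem fail for six points, already for $\kappa=0$.
The examples are due to Sergei Ivanov for lower bounds and to Nina Lebedeva for upper bounds; see \cite{AKP-2011}.
By \ref{prop:doubling}, no five points of an example for the lower $\kappa$-comparison can lie in a model space of curvature $\kappa$.

The last sentence of \ref{thm:main}(b) has no counterpart for lower bounds.
Take the vertices and the center of a regular Euclidean tetrahedron, and slightly decrease the four distances to the center.
All four-point subsets remain Euclidean, but the lower $0$-comparison fails at the center.

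The main theorem asserts nothing about the dimension of the target, but for a nondegenerate space the proof of (a) gives a four-dimensional one.
Its curvature is the critical value from \ref{lem:critical-lower}, so this one space serves all lower bounds that $X$ admits.

\end{document}
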